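\documentclass[12pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\def \bbZ {\mathbb Z}
\def \rme {\mathrm e}
\def \rmi {\mathrm i}
\newcommand{\face}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title{Three-coloring statistical model with\\ domain wall boundary conditions.\\
Functional equations without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 2008 Razumov and Stroganov proved three-term functional equations for the
partition function of the three-coloring model with domain wall boundary
conditions. They used induction on the size $n$ of the lattice. We give a
shorter proof, which needs no induction on $n$, no determinants and no
triplication formula. The sum of the three terms is a theta function of order
$3n-1$, and there are $3n$ points at which one term vanishes and the other two
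cancel.
\end{abstract}

\section{Introduction}
\label{s:1}

A three-coloring of a square lattice assigns to each face an element of
$\bbZ_3$, its color, so that faces sharing an edge are colored differently. In
1970 Baxter solved the statistical model of such colorings on a large torus
\cite{Bax70}. Later Stroganov found vertex weights for this model which depend
on a spectral parameter and obey the Yang--Baxter equations \cite{Str82}.

To write these weights down, let $\theta_1$ and $\theta_4$ be the Jacobi theta
functions of nome $p = \rme^{\rmi \pi \tau}$ \cite{WhiWat27}. The first is odd,
the second is even, and
\begin{equation}
\begin{gathered}
\theta_1(x + \pi) = - \theta_1(x), \qquad \theta_4(x + \pi) = \theta_4(x), \\
\theta_k(x + \pi \tau) = - p^{-1} \rme^{-2 \rmi x} \theta_k(x), \qquad k = 1, 4.
\end{gathered}
\label{e:per}
\end{equation}
For $r \in \bbZ_3$ put
\[
\eta = \frac{2 \pi}{3}, \qquad [x] = \frac{\theta_1(x)}{\theta_1(\eta)}, \qquad
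t_r = \theta_4(\lambda + r \eta), \qquad \zeta_r = \frac{t_{r-1} t_{r+1}}{t_r^2}.
\]
Here $\lambda$ is any parameter with $t_0 t_1 t_2 \ne 0$, and the square roots
$\zeta_r^{1/2}$ are chosen once and for all. The weight of a vertex with
spectral parameter $\varphi$ is determined by the four colors around it:
\begin{align*}
&\face{r \mp 1}{r}{r}{r \pm 1} : & \alpha(\varphi)
  &= [\pi/3 - \varphi] = [\eta + \varphi], \\
&\face{r}{r \mp 1}{r \pm 1}{r} : & \beta_r(\varphi)
  &= \zeta_r^{1/2} [\pi/3 + \varphi] = \zeta_r^{1/2} [\eta - \varphi], \\
&\face{r}{r + 1}{r + 1}{r} : & \gamma_r(\varphi)
  &= \frac{\theta_4(\lambda + r \eta + \pi/3 + \varphi)}{t_r}
   = \frac{\theta_4(\lambda + (r - 1) \eta + \varphi)}{t_r}, \\
&\face{r}{r - 1}{r - 1}{r} : & \gamma'_r(\varphi)
  &= \frac{\theta_4(\lambda + r \eta - \pi/3 - \varphi)}{t_r}.
\end{align*}
These are the weights marked by a tilde in the paper \cite{RazStr08}, in terms
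of which its result is stated.

By an observation of Lenard \cite{Lie67}, the colorings with a prescribed color
of one face are in bijection with the states of the six-vertex model. As
$p \to 0$ we have $[x] \to \sin x / \sin \eta$ and $\theta_4 \to 1$, so the above
weights become those of the six-vertex model with crossing parameter $2 \pi / 3$.
For that model with domain wall boundary conditions, Stroganov \cite{Str06}
derived three-term functional equations from the Izergin--Korepin determinant
\cite{Ize87}. Razumov and Stroganov \cite{RazStr08} extended them to the
three-coloring model. Their result is the pair of equations (\ref{e:chi}) and
(\ref{e:psi}) below.

The proof in \cite{RazStr08} is an induction on the size of the lattice. Its base
is a three-term theta function identity, which requires an argument of its own.
For the inductive step, recursion relations of Korepin's type \cite{Kor82} are
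rewritten by a triplication formula in terms of theta functions of nome $p^3$,
and zeros are counted in a spectral parameter which the equation does not shift.
A second route, pointed out in \cite{RazStr08}, passes through Rosengren's
expression for the partition function as a sum of determinants \cite{Ros08}. That
expression is itself proved by induction from the same recursion relations.

In the present paper we count zeros in the spectral parameter which \emph{is}
shifted. Then the two recursion relations cancel each other, whatever the
partition function of the smaller lattice may be. The induction, its base and the
triplication formula all become unnecessary, and a single count of zeros remains.

The other ingredients are known, and we prove them where they are needed. The
symmetry of the partition function goes back to Baxter \cite{Bax82}, and the
freezing of a corner to Korepin \cite{Kor82}. Both are used in \cite{RazStr08},
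and our treatment of the top row follows Rosengren \cite[Section~3]{Ros08}. That
at $\eta = 2 \pi / 3$ the frozen weights depend on the row and column parameters
in the same way was used in \cite{RazStr09} and by Aval \cite{Ava09}. The
cancellation itself may be regarded as a determinant-free counterpart of the
telescoping in the first row of the determinant in \cite{Str06}.

Section~\ref{s:2} shows the idea on the six-vertex model. Section~\ref{s:3}
contains the whole proof and does not rely on Section~\ref{s:2}. Like the earlier
proofs, it starts from the Yang--Baxter equations \cite{Bax73, Str82}. These are
quoted in \cite{RazStr08, Ros08}; for completeness we verify them in the Appendix.

\section{Functional equations for six-vertex model from cancellation of two terms}
\label{s:2}

In this section $[x] = \sin x / \sin \eta$. Let $Z_n$ be the domain wall partition
function of the six-vertex model with row parameters $\chi_1, \ldots, \chi_n$ and
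column parameters $\psi_1, \ldots, \psi_n$. We regard it as a function of
$x = \chi_1$ and put
\[
f(x) = \prod_{i=2}^n [x - \chi_i] \prod_{j=1}^n [x - \psi_j] \, Z_n(x), \qquad
S(x) = f(x - \eta) + f(x) + f(x + \eta).
\]
Stroganov's equation says that $S = 0$.

Fix $\ell$, write $y = \psi_\ell$, and define $P$ by $f(x) = [x - y] P(x) Z_n(x)$.
For $\eta = 2 \pi / 3$ the two recursion relations of Korepin read
\[
Z_n(y \pm \eta) = (-1)^{n-1} P(y \mp \eta) \, Z_{n-1},
\]
where $Z_{n-1}$ depends on all parameters except $\chi_1$ and $\psi_\ell$. Since
$[0] = 0$ and $[\pm \eta] = \pm 1$,
\[
f(y) = 0, \qquad
f(y \pm \eta) = \pm (-1)^{n-1} P(y + \eta) P(y - \eta) \, Z_{n-1}.
\]
Hence $S(\psi_\ell) = 0$. But $S(x + \eta) = S(x)$ and $S(x + \pi) = (-1)^n S(x)$,
so for generic $\psi_j$ the function $S$ has $6n$ zeros modulo $2 \pi$. It is a
trigonometric polynomial of degree at most $3n - 2$, and therefore it is zero.

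\section{Functional equations for three-coloring model from cancellation of two terms}
\label{s:3}

Denote by $c_{ij}$, $0 \le i, j \le n$, the color of the face in row $i$ from the
top and column $j$ from the left. The domain wall boundary conditions with corner
color $r$ are
\[
c_{0j} = c_{j0} = r + j, \qquad c_{nj} = c_{jn} = r + n - j.
\]
For $1 \le i, j \le n$, the vertex $(i,j)$ is the upper left corner of the face
$(i,j)$, and its spectral parameter is $\chi_i - \psi_j$. Let
$Z^r_n(\{\chi\}; \{\psi\})$ be the sum, over all such colorings, of the product of
the $n^2$ vertex weights. In particular, $Z^r_0 = 1$. Define
\[
F^r_n(\{\chi\}; \{\psi\}) = \frac{Z^r_n(\{\chi\}; \{\psi\})}{t_{r+n}}
\prod_{i < j} \theta_1(\chi_i - \chi_j) \prod_{i, j} \theta_1(\chi_i - \psi_j)
\prod_{i < j} \theta_1(\psi_i - \psi_j).
\]
We are going to prove that for all $n \ge 1$, $1 \le k \le n$ and $r \in \bbZ_3$
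\begin{gather}
\sum_{s=0}^2 F^{r+s}_n(\chi_1, \ldots, \chi_k + 2 \pi s / 3, \ldots, \chi_n; \{\psi\}) = 0,
\label{e:chi} \\
\sum_{s=0}^2 F^{r+s}_n(\{\chi\}; \psi_1, \ldots, \psi_k - 2 \pi s / 3, \ldots, \psi_n) = 0.
\label{e:psi}
\end{gather}

We begin with the symmetries. The transposition $c_{ij} \to c_{ji}$ preserves the
boundary conditions and the table of weights. Therefore,
\begin{equation}
Z^r_n(\{\chi\}; \{\psi\}) = Z^r_n(\{-\psi\}; \{-\chi\}), \qquad
F^r_n(\{\chi\}; \{\psi\}) = F^r_n(\{-\psi\}; \{-\chi\}),
\label{e:tr}
\end{equation}
and (\ref{e:psi}) follows from (\ref{e:chi}). Next, write $W^{r' s'}_{r \, s}$ for
the weight of $\left( \begin{smallmatrix} r' & s' \\ r & s \end{smallmatrix} \right)$,
taken to be zero if two adjacent colors coincide. With
$\delta = \varphi - \varphi' - \pi / 3$, the Yang--Baxter equations are
\begin{equation}
\sum_{q \in \bbZ_3} W^{r'' s''}_{r' q}(\varphi) \, W^{r' q}_{r \, s}(\varphi') \,
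W^{s'' s'}_{q \, s}(\delta)
= \sum_{q \in \bbZ_3} W^{r'' q}_{r' r}(\delta) \, W^{r'' s''}_{q \, s'}(\varphi') \,
W^{q \, s'}_{r \, s}(\varphi).
\label{e:yb}
\end{equation}
Attach a vertex with parameter $\delta = \chi_i - \chi_{i+1} - \pi / 3$ to the right
end of the vertex rows $i$ and $i + 1$. Applying (\ref{e:yb}) $n$ times, we move it
to the left end and interchange $\chi_i$ and $\chi_{i+1}$. At either end the three
boundary colors are distinct, which forces the extra vertex to have the weight
$\alpha(\delta)$. So $Z^r_n$ is symmetric in the $\chi_i$ and, by (\ref{e:tr}), in
the $\psi_j$. Then $F^r_n$ is skew-symmetric in the $\chi_i$, and it is enough to
prove (\ref{e:chi}) for $k = 1$.

Regard everything as a function of $x = \chi_1$, and put
\begin{gather*}
z^r_n = \frac{Z^r_n}{t_{r+n}}, \qquad
f_r(x) = \prod_{i=2}^n [x - \chi_i] \prod_{j=1}^n [x - \psi_j] \, z^r_n(x), \\
S_r(x) = f_{r-1}(x - \eta) + f_r(x) + f_{r+1}(x + \eta).
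\end{gather*}
The functions $f_r$ have the period $3 \eta = 2 \pi$ and differ from $F^r_n$ by a
factor independent of $x$ and $r$. Thus, we have to show that $S_r = 0$.

Let us bound the number of zeros of $S_r$. An entire function $h$ is called a theta
function of order $N$ if
\[
h(x + \pi) = \epsilon \, h(x), \qquad h(x + \pi \tau) = C \rme^{-2 \rmi N x} h(x)
\]
for some constants $\epsilon = \pm 1$ and $C \ne 0$. Unless $h = 0$, it has exactly
$N$ zeros modulo $\pi$ and $\pi \tau$, as one sees by integrating $h'/h$ around a
period cell. By (\ref{e:per}), a product of $N$ factors of the form
$\theta_1(x + a)$ or $\theta_4(x + a)$ has order $N$. Its $\epsilon$ is determined
by the parity of the number of factors $\theta_1$. Its $C$ is determined by the sum
of the constants $a$ modulo $\pi$, which we call the shift of the product.

The variable $x$ enters $Z^r_n$ only through the top row of vertices. The difference
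$c_{1j} - c_{0j}$ equals $+1$ for $j = 0$ and $-1$ for $j = n$. It cannot pass from
$-1$ to $+1$, since this would give $c_{1j} = c_{1,j-1}$. So it changes sign exactly
once, say at the vertex $(1,m)$, and the weight of the top row is
\begin{equation}
\prod_{j < m} \alpha(x - \psi_j) \cdot \gamma_{r+m-1}(x - \psi_m) \cdot
\prod_{j > m} \beta_{r+j-1}(x - \psi_j).
\label{e:row}
\end{equation}
Up to a constant, this is a product of $n - 1$ factors $\theta_1$ and one factor
$\theta_4$, with the shift
\[
\lambda - \sum_j \psi_j + \bigl( (m - 1) + (r + m - 2) - (n - m) \bigr) \eta
\equiv \lambda - \sum_j \psi_j + (r - n) \eta.
\]
Hence $f_r(x)$ is a linear combination of products of $3n - 2$ factors $\theta_1$
and one factor $\theta_4$, all with the shift $\sigma + r \eta$, where $\sigma$ does
not depend on $r$. For $f_{r+s}(x + s \eta)$ the shift is
$\sigma + (r + s) \eta + (3n - 1) s \eta \equiv \sigma + r \eta$. It follows that
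\emph{$S_r$ is a theta function of order $3n - 1$.}

Now we find $3n$ zeros. Fix $\ell$ and put
\[
y = \psi_\ell, \qquad P(x) = \prod_{i \ne 1} [x - \chi_i] \prod_{j \ne \ell} [x - \psi_j],
\]
so that $f_r(x) = [x - y] P(x) z^r_n(x)$. Below, $z^r_{n-1}$ is taken at the
parameters which remain after $\chi_1$ and $\psi_\ell$ are deleted. By symmetry, we
may move the parameter $y$ to the first or to the last column. The two cases are
illustrated in Figure~\ref{f:1}.
\begin{figure}[htb]
\[
\begin{array}{c|cccc}
0 & 1 & 2 & 0 & 1 \\ \hline
1 & 0 & 1 & 2 & 0 \\
2 & 1 & \cdot & \cdot & 2 \\
0 & 2 & \cdot & \cdot & 1 \\
1 & 0 & 2 & 1 & 0
\end{array}
\hspace{6em}
\begin{array}{cccc|c}
0 & 1 & 2 & 0 & 1 \\ \hline
1 & 2 & 0 & 1 & 0 \\
2 & \cdot & \cdot & 0 & 2 \\
0 & \cdot & \cdot & 2 & 1 \\
1 & 0 & 2 & 1 & 0
\end{array}
\]
\caption{The colors forced by $m = 1$ (left) and by $m = n$ (right), for $n = 4$ and
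$r = 0$.}
\label{f:1}
\end{figure}

For $x = y - \eta$ move $y$ to the first column. Since $\alpha(-\eta) = 0$, only
$m = 1$ contributes. Then $c_{1j} = r + j - 1$ for $j \ge 1$. As $c_{11} = r$, the
transposed argument gives $c_{i1} = r + i - 1$ for $i \ge 1$. Deleting the top row
and the left column, we are left with an arbitrary domain wall coloring of size
$n - 1$ with corner color $r$. The deleted vertices $(1,j)$ and $(i,1)$ with
$i, j > 1$ are of type $\beta$ and give the brackets
$[2 \eta - y + \psi_j] = - [y + \eta - \psi_j]$ and $[y + \eta - \chi_i]$. Their
square roots, together with $\gamma_r(-\eta) = t_{r+1} / t_r$, give
\[
\frac{t_{r+1}}{t_r} \, \zeta_{r+1} \cdots \zeta_{r+n-1} = \frac{t_{r+n}}{t_{r+n-1}}.
\]
Therefore,
\begin{equation}
z^r_n(y - \eta) = (-1)^{n-1} P(y + \eta) \, z^r_{n-1}.
\label{e:left}
\end{equation}

For $x = y + \eta$ move $y$ to the last column. Since the weights $\beta$ vanish at
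$\eta$, only $m = n$ contributes. Then $c_{1j} = r + j + 1$ for $j < n$. Going down
the column $n - 1$, each color is forced by its upper and right neighbors to be
$c_{i,n-1} = r + n - i + 1$. Deleting the top row and the right column, we are left
with an arbitrary domain wall coloring of size $n - 1$ with corner color $r + 1$. The
vertex $(1,n)$ has the weight $\gamma_{r+n-1}(\eta) = 1$. The other deleted vertices
are of type $\alpha$ and give $[2 \eta + y - \psi_j] = [y - \eta - \psi_j]$ and
$[\eta + \chi_i - y] = - [y - \eta - \chi_i]$. Therefore,
\begin{equation}
z^r_n(y + \eta) = (-1)^{n-1} P(y - \eta) \, z^{r+1}_{n-1}.
\label{e:right}
\end{equation}

Use (\ref{e:left}) for the color $r - 1$ and (\ref{e:right}) for the color $r + 1$.
Since $r + 2 = r - 1$ in $\bbZ_3$, the same smaller partition function appears in
both, and we obtain
\[
f_r(y) = 0, \qquad
f_{r \pm 1}(y \pm \eta) = \pm (-1)^{n-1} P(y + \eta) P(y - \eta) \, z^{r-1}_{n-1}.
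\]
Hence $S_r(\psi_\ell) = 0$ for all $r$ and $\ell$. By periodicity,
$S_r(x \pm \eta) = S_{r \mp 1}(x)$, so $S_r$ vanishes at the $3n$ points
\[
\psi_\ell - \eta, \quad \psi_\ell, \quad \psi_\ell + \eta, \qquad \ell = 1, \ldots, n.
\]
For generic $\psi_j$ they are distinct modulo $\pi$ and $\pi \tau$. Since
$3n > 3n - 1$, we have $S_r = 0$ for generic $\psi_j$, and by continuity for all of
them. The equations (\ref{e:chi}) and (\ref{e:psi}) are proved.

Dividing them by $\theta_1^{n(2n-1)}(\eta)$ and letting $p \to 0$, we also obtain
both families of functional equations for the six-vertex model.

\section*{Appendix}

Here we verify the equations (\ref{e:yb}). Consider the sequences of colors
$(k_0, k_1, k_2, k_3)$ with distinct neighbors and with fixed ends $k_0 = r''$,
$k_3 = s$. For $i = 1, 2$, let $X_i(u)$ be the matrix indexed by these sequences
which changes only $k_i$, its entry for $k_i \to k'_i$ being
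$W^{k_{i-1} k'_i}_{k_i \, k_{i+1}}(u - \pi / 3)$. Both sides of (\ref{e:yb}) vanish
unless $(r'', r', r, s)$ and $(r'', s'', s', s)$ are such sequences. With
$u = \varphi - \varphi'$, $v = \varphi' + \pi / 3$ and $w = u + v$, the equations
therefore state that the matrix
\[
D(u, v) = X_2(v) X_1(w) X_2(u) - X_1(u) X_2(w) X_1(v)
\]
is zero. Put
\[
a(u) = [\eta - u], \qquad b_r(u) = \zeta_r^{1/2} [u], \qquad
g^\pm_r(u) = \theta_4(\lambda + r \eta \pm u) / t_r.
\]
If $k_0 = k_3$, both $X_i(u)$ equal the scalar $a(u)$, and $D = 0$. Otherwise we may
assume that $k_0 = 0$ and $k_3 = 1$, because translating or negating the colors
amounts to translating or negating $\lambda$. In the basis
$(k_1, k_2) = (2, 0), (1, 0), (1, 2)$ we have
\[
X_1 = \begin{pmatrix} g_0^- & b_0 & 0 \\ b_0 & g_0^+ & 0 \\ 0 & 0 & a \end{pmatrix},
\qquad
X_2 = \begin{pmatrix} a & 0 & 0 \\ 0 & g_1^- & b_1 \\ 0 & b_1 & g_1^+ \end{pmatrix}.
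\]
The transpose of $D(u, v)$ is $D(v, u)$. Reversing the basis and replacing $\lambda$
by $- \lambda - \eta$ interchanges $X_1$ and $X_2$. So it suffices to consider the
entries
\begin{align*}
D_{11} &= a(v) g_0^-(w) a(u) - g_0^-(u) a(w) g_0^-(v) - b_0(u) g_1^-(w) b_0(v), \\
D_{12} &= a(v) b_0(w) g_1^-(u) - g_0^-(u) a(w) b_0(v) - b_0(u) g_1^-(w) g_0^+(v), \\
D_{22} &= g_1^-(v) g_0^+(w) g_1^-(u) - g_0^+(u) g_1^-(w) g_0^+(v)
          + (\zeta_1 - \zeta_0) [u] [v] a(w),
\end{align*}
and $D_{13} = a(v) \bigl( b_0(w) b_1(u) - b_0(u) b_1(w) \bigr)$, which is plainly zero.

Fix a generic $w$. Each of the three displayed entries is a theta function of $u$ of
order~2, all its terms having the shift $-w$, $-w - \lambda$ and $-w$ respectively.
Since $X_i(0)$ is the unit matrix, the entries vanish at $u = 0$ and at $u = w$. It
remains to find a third zero, and we take $v = \eta$. At this point
\begin{gather*}
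a(v) = 0, \qquad [v] = 1, \qquad g_r^\pm(v) = t_{r \pm 1} / t_r, \\
a(w) = - [u], \qquad g_1^-(w) = g_0^-(u) \, t_0 / t_1, \qquad
g_0^+(w) = g_1^+(u) \, t_1 / t_0.
\end{gather*}
Substitution gives $D_{11} = D_{12} = 0$ and $D_{22} = E_1(u) - E_0(u)$, where
\[
E_r(u) = g_r^+(u) g_r^-(u) - \zeta_r [u]^2.
\]
Finally, $E_r(0) = 1$ and $E_r(\pm \eta) = 0$ for every $r$. So $E_1 - E_0$ is a theta
function of order~2 with three zeros, and it vanishes identically. Thus, $D = 0$.

\begin{thebibliography}{99}

\bibitem{Bax70}
R.~J.~Baxter, \emph{Three-colorings of the square lattice: a hard squares model},
J. Math. Phys. \textbf{11} (1970) 3116--3124.

\bibitem{Str82}
Yu.~G.~Stroganov, \emph{General properties and special solutions of the triangle
equation. Calculation of the partition functions for several models on a planar
lattice}, Candidate's dissertation, Institute for High Energy Physics, Protvino, 1982
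(in Russian).

\bibitem{WhiWat27}
E.~T.~Whittaker, G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, 1927.

\bibitem{RazStr08}
A.~V.~Razumov, Yu.~G.~Stroganov, \emph{Three-coloring statistical model with domain
wall boundary conditions: functional equations}, Theor. Math. Phys. \textbf{161}
(2009) 1325--1339; arXiv:0805.0669.

\bibitem{Lie67}
E.~H.~Lieb, \emph{Residual entropy of square ice}, Phys. Rev. \textbf{162} (1967)
162--172.

\bibitem{Str06}
Yu.~G.~Stroganov, \emph{Izergin--Korepin determinant at a third root of unity},
Theor. Math. Phys. \textbf{146} (2006) 53--62; arXiv:math-ph/0204042.

\bibitem{Ize87}
A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume},
Sov. Phys. Dokl. \textbf{32} (1987) 878--879.

\bibitem{Kor82}
V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions},
Commun. Math. Phys. \textbf{86} (1982) 391--418.

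\bibitem{Ros08}
H.~Rosengren, \emph{An Izergin--Korepin-type identity for the 8VSOS model, with
applications to alternating sign matrices}, Adv. Appl. Math. \textbf{43} (2009)
137--155; arXiv:0801.1229.

\bibitem{Bax82}
R.~J.~Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press,
London, 1982.

\bibitem{RazStr09}
A.~V.~Razumov, Yu.~G.~Stroganov, \emph{Three-coloring statistical model with domain
wall boundary conditions: trigonometric limit}, Theor. Math. Phys. \textbf{161}
(2009) 1451--1459; arXiv:0812.2654.

\bibitem{Ava09}
J.-C.~Aval, \emph{On the symmetry of the partition function of some square ice
models}, arXiv:0903.0777.

\bibitem{Bax73}
R.~J.~Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional
anisotropic Heisenberg chain. II. Equivalence to a generalized ice-type lattice
model}, Ann. Phys. \textbf{76} (1973) 25--47.

\end{thebibliography}

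\end{document}
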